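\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tO}{\widetilde{O}}

\begin{document}
\title{Hamiltonian Fillings and Perfect Hypercuts\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Over a prime field, and with enough vertices, a nonzero $(d{-}1)$-cycle bounds a chain whose support is an entire $d$-hypertree unless parity forbids it. This proves a conjecture of Mathew, Newman, Rabinovich and Rajendraprasad and gives the exact size of a largest simple $d$-cycle. We also construct rational perfect $d$-hypercuts for every $d\ge2$ and every large number of vertices.
\end{abstract}

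\section{Introduction}
A cycle in the complete graph has at most one edge more than a spanning tree, and Hamiltonian cycles attain this bound. For a simple $d$-dimensional cycle on $n$ vertices, the corresponding bound is $\binom{n-1}{d}+1$.

Mathew, Newman, Rabinovich and Rajendraprasad \cite{mnrr} conjectured that, for large $n$, only parity can prevent equality. More generally, they conjectured that every nonzero $(d{-}1)$-cycle of the right parity has an acyclic filling of size $\binom{n-1}{d}$. They proved this for $d\le2$ and came within $O(n^{d-3})$ for $d\geq 3$.

Here we prove the conjecture for all $d$. Our main tool resembles the {\it recombination} that Hammack and Kainen \cite{hk} used to extend Euler's theorem to complexes. They split an even family of facets into pairs and exchange partners locally, which does no harm because each pair lies on a cycle. We use {\it switches}, local exchanges that keep a hypertree spanning and leave its boundary fixed. A switch placed in the link of a vertex changes the boundary of a filling by a prescribed small cycle. With enough switches planted early in the recursion of \cite{mnrr}, we can cancel whatever error the recursion leaves at the end.

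A separate construction settles the companion problem for cuts over $\QQ$ when $n$ is large. Linial, Newman, Peled and Rabinovich \cite{lnpr} had solved it for $d=2$ and certain primes $n$.

Section 2 gives the definitions and results, and Section 3 builds the switches. Sections 4 and 5 prove the two theorems. Section 6 reviews earlier work, and Section 7 notes consequences and limits.

\section{Definitions and main results}
Fix a field $\FF$ and a set $V$ of $n$ vertices. A {\bf $d$-chain} on $V$ is a linear combination of oriented $d$-simplices, that is, oriented $(d{+}1)$-subsets of $V$. The {\bf size} $|X|$ of a chain $X$ is the number of simplices in its support, and the vertices of these simplices are the {\bf vertices of $X$}. A {\bf cycle} is a chain with zero boundary. We use the reduced boundary $\partial$, so the coefficients of a 0-cycle sum to zero. If $\partial F=Z$, then $F$ is a {\bf filling} of $Z$. We say $F$ {\bf contains} $G$ if they have the same coefficients on the support of $G$.

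For $v$ not a vertex of $X$, write $vX$ for the cone, so that $\partial(vX)=X-v\,\partial X$. Every chain has a unique expression $X=vX_v+X^v$ with $X_v$ and $X^v$ chains on $V-v$. We call $X_v$ the {\bf link} of $X$ at $v$. Links of cycles are cycles.

A set of $d$-simplices is {\bf acyclic} if their boundaries are linearly independent. Its {\bf span} is the span of these boundaries. A {\bf hypertree} on $V$ is an acyclic set that spans all $(d{-}1)$-cycles on $V$; equivalently, it is an acyclic set of size $\binom{n-1}{d}$. A chain is {\bf acyclic} if its support is, and it is {\bf full} if its support is a hypertree. Each acyclic chain on $V$ is contained in a full chain on $V$. The following is from \cite{mnrr}.

\begin{lemma}\label{lm:cone}
If $F$ is a full $d$-chain and $T$ is a full $(d{-}1)$-chain, both on $V-v$, then $F-vT$ is full on $V$.
\end{lemma}
\begin{proof}
A cycle on the support of $F-vT$ has zero link at $v$, as $T$ is acyclic. It is then zero, as $F$ is acyclic. Pascal's identity gives the size.
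\end{proof}

A {\bf simple cycle} is a nonzero cycle with minimal support. Over $\FF_2$ these are the simplicial {\bf circlets} of \cite{hk}, and they include all triangulated spheres. A simple $d$-cycle has size at most $\binom{n-1}{d}+1$ and is {\bf Hamiltonian} if equality holds.

Over $\FF_2$, every $d$-chain satisfies
\begin{equation}\label{eq:par}
|\partial F|\equiv(d+1)|F|\pmod 2 .
\end{equation}
So we call a $(d{-}1)$-cycle $Z$ on $V$ {\bf admissible} if $Z\ne0$ and, in case $\FF=\FF_2$ and $d$ is even, $|Z|\equiv\binom{n-1}{d}\pmod2$. The conjecture in \cite[Section 2]{mnrr} is the following statement for $\FF_2$ and $\QQ$.

\begin{theorem}\label{th:main}
Let $\FF$ be $\QQ$ or $\FF_p$ with $p$ prime, let $d\ge1$, and let $n\ge n_0(d,\FF)$. For a nonzero $(d{-}1)$-cycle $Z$ on $V$, the following are equivalent:
\begin{enumerate}
\item[(i)] $Z$ is admissible,
\item[(ii)] $Z$ has a full filling.
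\end{enumerate}
If they fail, $Z$ has an acyclic filling of size $\binom{n-1}{d}-1$.
\end{theorem}

\begin{corollary}\label{cor}
Fix any field and any $d\geq1$. For large $n$, a Hamiltonian $d$-cycle exists unless the characteristic is $2$ and both $d$ and $\binom{n-1}{d}$ are even. In that case a largest simple $d$-cycle has size $\binom{n-1}{d}$.
\end{corollary}

A {\bf $d$-hypercut} is a minimal set of $d$-simplices meeting every hypertree. Call a set $K$ of $d$-simplices {\bf shadowless} if no $d$-simplex outside $K$ has its boundary in the span of $K$. The hypercuts are the complements of the shadowless sets whose span has codimension one. Thus a hypercut has size at most $\binom{n}{d+1}-\binom{n-1}{d}+1$, and it is {\bf perfect} if equality holds \cite{lnpr}.

\begin{theorem}\label{th:cut}
Let $\FF=\QQ$, $d\ge2$ and $n\ge n_1(d)$. There is a shadowless acyclic set of $\binom{n-1}{d}-1$ simplices of dimension $d$ on $V$. Its complement is a perfect hypercut.
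\end{theorem}

\section{Some properties of switches and trees}
From here until the proof of Theorem \ref{th:main}, the field is $\FF_p$ and constants may depend on $p$ and $d$. For $j\geq1$, a {\bf switch} $(G,D)$ consists of a $j$-chain $G$ and a $j$-cycle $D$ such that $G$ and $G+D$ are acyclic and have the same span.

\begin{lemma}\label{lm:swap}
If $(G,D)$ is a switch on $V$ and $T$ is a full chain on $V$ containing $G$, then $T+D$ is a full filling of $\partial T$ containing $T-G$.
\end{lemma}
\begin{proof}
The boundaries of the simplices of $T-G$ form a basis modulo the span of $G$, which is the span of $G+D$. So the supports of $T-G$ and $G+D$ are disjoint and their union is a hypertree.
\end{proof}

If $p=2$ and $j$ is odd, a {\bf basic $j$-cycle} is a sum $\partial\sigma+\partial\sigma'$, where $\sigma,\sigma'$ are $(j{+}1)$-simplices with exactly $j+1$ common vertices. In all other cases it is the boundary $\partial\sigma$ of one $(j{+}1)$-simplex.

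\begin{lemma}\label{lm:basic}
Let $j\ge1$ and let $B$ be a set of at least $2j+3$ vertices.

{\rm(a)} For each basic $j$-cycle $D$ on $B$ there is a switch $(G,D)$ on $B$.

{\rm(b)} If $p=2$ and $j$ is odd, the basic $j$-cycles on $B$ generate the $j$-cycles of even size on $B$. Otherwise they generate all $j$-cycles on $B$.
\end{lemma}
\begin{proof}
(a) Let $p$ be odd, and write $D=f_0+f_1+\dots+f_{j+1}$ as a sum of oriented simplices. Put $G=-f_1+f_2+\dots+f_{j+1}$. Each of $G$ and $G+D$ uses all but one simplex of the simple cycle $D$, so we have a switch.

Let $p=2$. Then $D$ is a sphere, and each of the one or two $(j{+}1)$-simplices defining it contributes an even number of its $j$-simplices. So these can be split into pairs $\{a_i,b_i\}$, $1\le i\le t$, with partners sharing a $(j{-}1)$-face. Each $S_i:=\partial(a_i+b_i)$ is a sphere, hence a circlet. Choose distinct vertices $w_1,\dots,w_{t-1}$ of $B$ outside $D$; there is room because $t\le j+1$ and $D$ has at most $j+3$ vertices. For $i<t$ put
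\[
X_i:=w_iS_i,\qquad C_i:=a_i+b_i+X_i .
\]
Thus $X_i$ is a second ball with the boundary of $a_i+b_i$, and $C_i$ is a cycle.

Let $H$ be the union of the supports of $D,X_1,\dots,X_{t-1}$. A cycle on $H$ has link $0$ or $S_i$ at $w_i$. After adding the appropriate $C_i$, it lies on $D$ and so is $0$ or $D$. Hence $D,C_1,\dots,C_{t-1}$ form a basis for the cycles on $H$. A nonempty sum of them contains both members of some pair: the pair $t$ if $D$ is used, and otherwise any pair $i$ for which $C_i$ is used. Therefore
\[
G:=\sum_{i<t}X_i+\sum_{i\le t}a_i\quad\mbox{and}\quad G+D=\sum_{i<t}X_i+\sum_{i\le t}b_i
\]
are acyclic. Each omits exactly $t$ simplices of $H$, so each has the same span as $H$.

(b) The cycles $\partial\sigma$ generate all $j$-cycles. If $p=2$ and $j$ is odd, they have odd size, so a cycle of even size is a sum of an even number of them. Each $\partial\sigma+\partial\sigma'$ is a sum of basic cycles, as one sees by changing $\sigma$ into $\sigma'$ one vertex at a time.
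\end{proof}

Our induction starts from some facts about ordinary trees.

\begin{lemma}\label{lm:tree}
Let $Y$ be a nonzero $0$-cycle on $V$ and let $\emptyset\ne B\subseteq V$.

{\rm(a)} $Y$ has a full filling. If $|V|\ge5$ and $u\in V$, it has two with different links at $u$.

{\rm(b)} If $s\geq1$ and $H$ is a graph on $V$ whose vertices outside $B$ have degree less than $s$, then some full filling of $Y$ has at most $|B|+s$ edges in $H$.

{\rm(c)} If $Y$ has at least $p|B|+4$ vertices outside $B$, then each full $1$-chain $G$ on $B$ is contained in two distinct full fillings of $Y$.
\end{lemma}
\begin{proof}
Regard the coefficients of $Y$ as charges. To {\it move} a vertex $x$ with nonzero charge to another vertex $y$, add its charge to that of $y$, delete $x$, and record the edge $xy$ with the coefficient that carries this charge. For a given $x$, at most one choice of $y$ destroys all charge. Avoid this choice while three or more vertices remain. When one vertex is left, the recorded edges form a full filling.

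(a) If $u$ has no charge, first move a charged vertex to $u$. Then move $u$, for which there are at least two permitted choices.

(b) If $x\notin B$ and at least $s+2$ vertices remain, some permitted $y$ is not adjacent to $x$ in $H$. There are at most $|B|+s$ other moves.

(c) Use the charges of $Y-\partial G$. By the Cauchy--Davenport theorem, the subset sums of any $p-1$ nonzero residues cover $\FF_p$. Give each $b\in B$ its own $p-1$ charged vertices outside $B$, and move some of them to $b$ so that its charge becomes zero. At least four charged vertices remain. Apply (a) to the remaining vertices outside $B$ together with one vertex of $B$. Then add $G$ and the recorded edges.
\end{proof}

\section{Machinery and proof of main theorem}
We prove the following extension property by induction on $d\ge2$.

\medskip\noindent
$E(d)$: {\it For each $a$, the following holds when $|V|$ is large enough. If $A\subseteq V$, $|A|\le a$, and $Z$ is an admissible $(d{-}1)$-cycle on $V$ with a vertex outside $A$, then every acyclic $d$-chain on $A$ is contained in a full filling of $Z$.}

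\medskip
Let $Z$ be a $(d{-}1)$-cycle on $V$. A vertex $v$ is {\bf usable} if $Z_v$ is admissible as a $(d{-}2)$-cycle on $V-v$. To {\bf peel} $v$, choose a full filling $T$ of $Z_v$ on $V-v$ and replace $(V,Z)$ by $(V-v,Z')$, where
\[
Z':=Z+\partial(vT)=Z^v+T .
\]
If $F'$ is a full filling of $Z'$, then $F'-vT$ is a full filling of $Z$ by Lemma \ref{lm:cone}. This is the recursion of \cite{mnrr}. Our first use of switches is to keep it from getting stuck.

\begin{lemma}\label{lm:steer}
Let $d\ge3$, assume $E(d-1)$, and let $|V|$ be large in terms of $a\geq0$ and $s\ge1$. Suppose that $v$ is usable, that $A\subseteq V-v$ has at most $a$ elements, and that $Z_v$ has at least two vertices outside $A$. Let $G$ be an acyclic $(d{-}1)$-chain on $A$, and let $u\in V\setminus(A+v)$. Then $v$ can be peeled with $T$ containing $G$, so that $u$ is usable for $Z'$ and $Z'_u$ has at least $s$ vertices.
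\end{lemma}
\begin{proof}
Take a vertex $y$ of $Z_v$ outside $A+u$. Choose sets $A_0,\dots,A_s$ of size $2d+1$ that avoid $A\cup\{v,y\}$ and meet pairwise exactly in $u$. On $A_i$ take a switch $(G_i,D_i)$, where $D_i$ is a basic $(d{-}1)$-cycle having $u$ as a vertex. Since $d\ge3$, no two of $G,G_0,\dots,G_s$ have a common $(d{-}2)$-face, so their sum is acyclic. By $E(d-1)$ it is contained in a full filling $T_0$ of $Z_v$. By Lemma \ref{lm:swap} we may use $T=T_0+\sum_{i\in I}D_i$ for any $I\subseteq\{0,\dots,s\}$.

For $1\le i\le s$, fix a simplex of $D_i$ containing $u$, and decide whether $i\in I$ so that this simplex has nonzero coefficient in $Z'$. Then $Z'_u$ has at least $s$ vertices. A parity condition on $Z'_u$ arises only when $p=2$ and $d$ is odd. In that case $D_0$ is the boundary of a $d$-simplex, and its link at $u$ has odd size $d$. Deciding whether $0\in I$ sets the parity.
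\end{proof}

Given a set $B\subseteq V$, call $(V,Z)$ {\bf ready} if $Z$ has a usable vertex outside $B$.

\begin{proposition}\label{pr:peel}
Let $d\ge2$, and assume $E(d-1)$ if $d\ge3$. There is $b_0\ge2d+1$ such that the following hold whenever $|B|\ge b_0$ and $(V,Z)$ is ready.

{\rm(a)} The vertices outside $B$ can all be peeled, in some order.

{\rm(b)} Let $G$ be a full $(d{-}1)$-chain on $B$, and let $|V|$ be large in terms of $|B|$. One can reach another ready pair by peeling at most $\ell(|B|)$ vertices outside $B$, the last with $T$ containing $G$.
\end{proposition}
\begin{proof}
(a) Let $v\notin B$ be usable. If $V=B+v$, peel $v$ using Lemma \ref{lm:tree}(a) or $E(d-1)$. Otherwise take $u\notin B+v$. It suffices to peel $v$ so that $u$ becomes usable. For $d=2$ this means only that $Z'_u\ne0$, which holds for one of the two fillings in Lemma \ref{lm:tree}(a). For $d\ge3$ use Lemma \ref{lm:steer} with $A=\emptyset$ and $s=1$. All these steps are available once $b_0$ is large.

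(b) For $d\ge3$, apply Lemma \ref{lm:steer} twice, each time with $u\notin B$. First take $A=\emptyset$ and $s=|B|+2$. Then peel the vertex just made usable, with $A=B$ and $s=1$.

For $d=2$, put $s=(p+1)|B|+4$ and let $n$ be the initial size of $V$. Suppose some $v\notin B$ has degree at least $s$ in $Z$. Lemma \ref{lm:tree}(c) gives two choices of $T$ containing $G$. They agree inside $B$, so one of them leaves $Z'$ with a vertex outside $B$, and we are done.

If there is no such $v$, peel any usable vertex outside $B$, choosing $T$ by Lemma \ref{lm:tree}(b) with $H$ the support of $Z^v$. During the first $2s+2$ steps of this kind,
\[
|Z'|\ge|Z|-s+|T|-2(|B|+s)\ge|Z|+n/2 .
\]
In particular $|Z'|>|B|^2$, so the new pair is ready. But while all degrees outside $B$ are below $s$, we have $|Z|\le sn+|B|^2<(s+1)n$. So the first case occurs after at most $2s+2$ steps.
\end{proof}

Our second use of switches is to correct the cycle that peeling leaves on $B$.

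\begin{proposition}\label{pr:absorb}
Under the hypotheses of Proposition \ref{pr:peel}, let $|B|\ge b_0$, let $(V,Z)$ be ready with $Z$ admissible, and let $|V|$ be large in terms of $|B|$. Then each full $d$-chain $G$ on $B$ is contained in a full filling of $Z$.
\end{proposition}
\begin{proof}
Let $D_1,\dots,D_t$ list the basic $(d{-}1)$-cycles on $B$, each $p-1$ times. Choose switches $(G_i,D_i)$ on $B$ and extend each $G_i$ to a full chain on $B$. Apply Proposition \ref{pr:peel}(b) to these $t$ chains in turn, and then apply part (a). Every $v\notin B$ is thus peeled with some chain $T_v$, and there are distinct $v_1,\dots,v_t$ such that $T_{v_i}$ contains $G_i$. The final cycle $Z^*=Z+\sum_v\partial(vT_v)$ lies on $B$.

For $I\subseteq\{1,\dots,t\}$ put
\[
F_I:=G-\sum_{v\notin B}vT_v-\sum_{i\in I}v_iD_i .
\]
By Lemmas \ref{lm:cone} and \ref{lm:swap}, $F_I$ is full on $V$, and it contains $G$. As $\partial(v_iD_i)=D_i$,
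\[
\partial F_I-Z=(\partial G-Z^*)-\sum_{i\in I}D_i .
\]
The cycle $\partial G-Z^*=\partial F_\emptyset-Z$ lies on $B$. If $p=2$ and $d$ is even, it has even size by (\ref{eq:par}) and the admissibility of $Z$. By Lemma \ref{lm:basic}(b) it equals $\sum_{i\in I}D_i$ for some $I$, and then $\partial F_I=Z$.
\end{proof}

\begin{proposition}\label{pr:E}
$E(d)$ holds for every $d\ge2$.
\end{proposition}
\begin{proof}
Assume $E(d-1)$ if $d\ge3$, and put $b=\max(b_0,a+d+1)$. Let $G$ be an acyclic $d$-chain on $A$ and let $v\notin A$ be a vertex of $Z$. If $v$ is usable, choose a $b$-set $B\supseteq A$ avoiding $v$, extend $G$ to a full chain on $B$, and apply Proposition \ref{pr:absorb}.

Otherwise $p=2$, $d$ is odd, and $Z_v$ has the wrong parity. Choose a $d$-simplex $\sigma$ that avoids $A+v$ and two vertices of $Z_v$, and let $\rho$ be a $(d{-}1)$-face of $\sigma$. Put
\[
\widetilde Z:=Z+\partial\sigma+\partial(v\rho).
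\]
Its link $\widetilde Z_v=Z_v+\partial\rho$ has two vertices outside $\sigma$, and $|\partial\rho|=d$ is odd. So $v$ is usable for $\widetilde Z$. Choose a $b$-set $B\supseteq A\cup\sigma$ avoiding $v$. By Lemma \ref{lm:steer}, we can peel $v$ from $\widetilde Z$ with $T$ containing the acyclic chain $\partial\sigma+\rho$, and reach a ready pair. Its cycle is admissible since $d$ is odd. Apply Proposition \ref{pr:absorb} to this pair and a full chain on $B$ containing $G+\sigma$.

Lemma \ref{lm:cone} now gives a full filling $\widetilde F$ of $\widetilde Z$. It contains $G$ and every simplex of the circlet $\partial(v\sigma)=\sigma+v\,\partial\sigma$ other than $v\rho$. Being acyclic, it omits $v\rho$. Exchanging $\sigma$ for $v\rho$ preserves both size and span. Hence $\widetilde F+\sigma+v\rho$ is a full filling of $Z$ containing $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
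(ii)$\Rightarrow$(i) follows from (\ref{eq:par}).

(i)$\Rightarrow$(ii). Over $\FF_p$, use Lemma \ref{lm:tree}(a) for $d=1$ and $E(d)$ with $A=\emptyset$ for $d\ge2$. Over $\QQ$, scale $Z$ to have coprime integer coefficients. Its reduction modulo 3 is nonzero, so has a full filling with some support $T$. A $(d{-}1)$-cycle is determined by its coefficients on the $\binom{n-1}{d}$ simplices that avoid a fixed vertex. In these coordinates, the boundaries of the simplices of $T$ form a square integer matrix with determinant prime to 3. So $T$ is a rational hypertree, and the filling of $Z$ on $T$ reduces modulo 3 to the full filling. None of its coefficients is zero.

Finally, let $Z$ be nonzero and inadmissible, so $\FF=\FF_2$ and $d$ is even. Take a $d$-simplex $\sigma$ that avoids a vertex of $Z$. Then $Z+\partial\sigma$ is admissible and has a vertex outside $\sigma$. By $E(d)$ it has a full filling containing $\sigma$. Delete $\sigma$ from that filling.
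\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Acyclicity depends only on the prime field, so we work there. If $F$ is an acyclic filling of $\partial\sigma$ with $|F|>1$, then $\sigma$ is not in its support and $F-\sigma$ is a simple cycle. Apply Theorem \ref{th:main} to $Z=\partial\sigma$, which has size $d+1$. In the exceptional case, (\ref{eq:par}) shows that all $d$-cycles have even size, so none is Hamiltonian.
\end{proof}

\section{Machinery and proof for hypercuts}
Now $\FF=\QQ$, $d\ge2$ is fixed, and $n$ is large. Sets of $d+1$, $d$ and $d-1$ vertices are {\bf facets}, {\bf sides} and {\bf corners}. The symbol $\tO$ hides powers of $\log n$. Put $c=\lceil n^{1/10}\rceil$ and $m=n-c$. Split $V$ into a copy $U$ of $\ZZ_m$ and a copy $W$ of $\ZZ_c$. We call the elements of $W$ {\bf colors}, and we fix one color $o$.

We shall find the required set as the zero set of a linear functional. Its values depend on relatively few generic integers, and small gadgets force the ratios of those integers.

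The first lemma concerns the sum complexes of Linial, Meshulam and Rosenthal \cite{lmr}. We give a form of their Fourier argument that needs no condition on $m$.

\begin{lemma}\label{lm:sum}
For $1\le j\le m$ and $a\in\ZZ_m$, the $j$-subsets of $\ZZ_m$ with sum in $\{a,\dots,a+j-1\}$ form a hypertree.
\end{lemma}
\begin{proof}
View a cycle on this family as an alternating function $h$ on $\ZZ_m^j$ whose sum over any one coordinate is zero. Let $\omega$ be a primitive $m$th root of unity. The transform $\hat h(\xi)=\sum_xh(x)\omega^{\xi\cdot x}$ vanishes if $\xi$ has a zero coordinate or two equal coordinates. If the coordinates are distinct, then $\omega^{-ta}\hat h(\xi_1+t,\dots,\xi_j+t)$ is a polynomial in $\omega^t$ of degree less than $j$ that vanishes at $t=-\xi_1,\dots,-\xi_j$. So $\hat h=0$, and each of the $m$ families is acyclic. Their average size is $\frac jm\binom mj=\binom{m-1}{j-1}$, so all are hypertrees.
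\end{proof}

For $J\subseteq W$ with $1\le|J|\le d$, let $T_J$ be this hypertree on $U$ with $j=d+1-|J|$ and $a=jr$, where $r\in\{0,\dots,c-1\}$ is the sum of $J$ in $\ZZ_c$. If $J'$ arises from $J$ by replacing one element, then $T_J\cap T_{J'}=\emptyset$. In particular the sets of sides $T_w:=T_{\{w\}}$ are pairwise disjoint. Put
\[
P:=\bigcup_{w\in W}T_w,\qquad Q:=\{J\cup\tau: 1\le|J|\le d,\ \tau\in T_J\}.
\]
Vandermonde's identity gives $|Q|=\binom{n-1}{d}-\binom{m-1}{d}$. For a $(d{-}1)$-chain $X$ on $U$, let $\pi_wX$ be the chain on $T_w$ with the same boundary as $X$.

\begin{lemma}\label{lm:R}
The space of $(d{-}1)$-cycles on $V$ is the direct sum of the span of $Q$ and the space of cycles on $U$. For a facet $\sigma$, let $R(\sigma)$ be the second component of $\partial\sigma$. Then $R(\sigma)=0$ if and only if $\sigma\in Q$. Moreover, $R(we)=e-\pi_we$ for $w\in W$ and $e\subseteq U$, and $R(\sigma)$ is supported on $P$ if $|\sigma\cap W|\ge2$.
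\end{lemma}
\begin{proof}
Write a $d$-chain as $C=\sum_{J\subseteq W}JC_J$, with each $C_J$ on $U$. The $J$-part of $\partial C$ is
\begin{equation}\label{eq:J}
\pm\,\partial C_J+\sum_{w\in W\setminus J}\pm\,C_{J+w}.
\end{equation}
Suppose $C\ne0$ lies on $Q$ and $\partial C$ lies on $U$. A largest $J$ with $C_J\ne0$ then has $\partial C_J=0$, although $T_J$ is acyclic. So no such $C$ exists, and counting dimensions gives the direct sum. The last two assertions follow from $\partial(we-w\pi_we)=e-\pi_we$ and from the fact that all sides of $Q$ inside $U$ belong to $P$.

Suppose $\sigma\notin Q$ and $R(\sigma)=0$. Then $I:=\sigma\cap W$ is nonempty, and there is a nonzero cycle $C$ on $Q\cup\{\sigma\}$. As before, a largest $J$ with $C_J\neq0$ must be $I$. Take a smallest $J$ with $C_J\ne0$, and take $w\in J$. By (\ref{eq:J}) at $J-w$, a signed sum of the chains $C_{J-w+w'}$ vanishes. If $J=I$, this sum has just one nonzero term. Otherwise $|J|<|I|$ and the terms lie on disjoint hypertrees. Both are impossible.
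\end{proof}

Let $\varphi$ be a linear functional on the $(d{-}1)$-chains on $U$ that vanishes on $T_o$, and put
\[
K(\varphi):=\{\sigma:\varphi(R(\sigma))=0\}.
\]
This set is shadowless. The cycles $e-\pi_oe$ with $e\notin T_o$ are a basis for the cycles on $U$. So these $\varphi$ correspond bijectively to the functionals on the cycles on $V$ that vanish on the span of $Q$. We construct a suitable $\varphi$ in three stages.

\medskip\noindent{\bf Stage 1: the variables.}
For a set $\Sigma$ of sides in $U$, let $\Delta(\Sigma)$ be the largest number of its members containing one corner. Let $\Sigma^+$ consist of $\Sigma$ and each side lying in a facet whose other sides are all in $\Sigma$. Then
\begin{equation}\label{eq:plus}
\Delta(\Sigma^+)\le\Delta(\Sigma)+\Delta(\Sigma)^2 .
\end{equation}
Indeed, fix a corner $\rho$ and $z\in\rho$. If the facet $\rho+x+y$ puts $\rho+x$ into $\Sigma^+$, then both $\rho+y$ and $(\rho-z+y)+x$ are in $\Sigma$.

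Put $P':=\bigcup_wT_w^+$. Since $\Delta(T_w)\le d$, we have $\Delta(P')=O(c)$. Let $e_1,\dots,e_q$ be the sides in $P'\setminus T_o$, each with a fixed orientation. Here $q\ge(c-1)\binom{m-1}{d-1}$, and each $e_i$ meets only $O(cm^{d-2})=o(q)$ others. By Dirac's theorem, a graph on $q\geq3$ vertices with minimum degree at least $q/2$ is Hamiltonian. So we may assume that $e_i$ and $e_{i+1}$ are disjoint for each $i<q$.

Set $\varphi(e_i)=x_i$ and $\psi_w(X):=\varphi(\pi_wX)$. Then $\psi_o=0$. For $w\ne o$, $\psi_w(X)$ is a linear form in the variables of the sides of $T_w$, and it is a nonzero form when $\partial X\ne0$.

The binary expansion of a positive integer $x$ gives a sequence $1=y_0,\dots,y_h=x$ with $h\le2\log_2x$, in which each entry after the first is a sum of two earlier entries, possibly equal. Call these the {\bf terms} of $x$. A term of $x_i$ is specified by $i$ and its position.

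\begin{lemma}\label{lm:gen}
There are integers $2\le x_i\le n^{O(1)}$ with the following property. Let $\Lambda$ be a signed sum of at most $d+1$ forms $x_i$ or $\psi_w(e)$, or let $\Lambda=\varphi(R(\sigma))$ with $R(\sigma)$ supported on $P'$. Let $y$ be a signed sum of at most $d+1$ terms, possibly none. If some variable has nonzero coefficient in $\Lambda$ and none of its terms is used in $y$, then $\Lambda\ne y$.
\end{lemma}
\begin{proof}
Choose the $x_i$ independently and uniformly from $\{2,\dots,M+1\}$. Conditioning on the other variables shows that each such equality has probability at most $1/M$. There are $n^{O(1)}(\log M)^{d+1}$ of them, so a large fixed power $M$ of $n$ suffices.
\end{proof}

\noindent{\bf Stage 2: the gadgets.}
A gadget is a complex with some sides marked {\bf null}. Its {\bf conditions} on a functional are to vanish on each null side and on the boundary of each of its facets. We use two parts.

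A {\bf tube} between disjoint ordered sides $e,e'$ comes from the sequence consisting of $e$, then $2d$ new {\it interior} vertices, then $e'$. Its facets are the runs of $d+1$ consecutive vertices. Their sides are null, except for the runs of $d$ consecutive vertices. The conditions copy the value of $e$ to each later run, up to sign. Reordering $e'$ lets us choose the final sign.

An {\bf adder} is a facet on new vertices with two input sides, one output side and $d-2$ null sides. We orient them so that the conditions make the output the sum of the inputs.

For $1\le i<q$, build $H_i$ as follows. Start with a {\it unit} side on new vertices, with value 1. For each further term of $x_i$ and of $x_{i+1}$, take an adder, and join the unit or output sides holding the two summands to its inputs by tubes. Finally, join the outputs holding $x_i$ and $x_{i+1}$ by tubes to the {\bf roots} $e_i$ and $e_{i+1}$. The sides other than the roots are {\bf new}, as are the vertices outside the roots. Each non-null new side receives, up to sign, the value of a specified term. Fix $g=\Theta(\log n)$ bounding the number of vertices of every $H_i$. We need three facts.

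\smallskip
(H1) The solutions of the conditions of $H_i$ are the multiples of the given values.

(H2) The number of conditions of $H_i$ is one more than the number of new sides.

(H3) Let $S$ be a set of $d+1$ vertices of $H_i$, including a new one. If every side of $S$ with a new vertex is a side of $H_i$, then $S$ is a facet of $H_i$.

\smallskip
For (H1) and (H2), note that in the order of construction each condition determines one further side. This accounts for both roots and all new sides except the unit.

For (H3), any two vertices of $S$ lie in a side of $S$, as $d\ge2$. Suppose $S$ has an interior vertex of a tube. Then $S$ lies in that tube, within distance $d$ of this vertex, and so does not meet both ends. Thus its first or last vertex is interior. These two vertices are then at distance at most $d$, and $S$ is a run. If $S$ has no interior vertex, a new vertex of $S$ lies in two sides of $H_i$ without interior vertices. These belong to one adder, which is $S$.

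\begin{lemma}\label{lm:place}
The gadgets can be embedded in $U$, fixing their roots, with all new sides distinct and outside $P'$, so that the union $\Sigma$ of $P'$ and the new sides has these properties.

{\rm(a)} $\Delta(\Sigma)=\tO(c)$.

{\rm(b)} A facet with all sides in $\Sigma$, not all in $P'$, is a facet of a gadget.

{\rm(c)} A side $e\notin\Sigma$ lies in at most $g$ facets whose other sides are all in $\Sigma$ and not all in $P'$.
\end{lemma}
\begin{proof}
Let $\Sigma_i$ consist of $P'$ and the new sides of $H_1,\dots,H_i$. Put $L=g^{d+1}$ and $\theta_j=cL^{j+1}m^{d-1-j}$ for $0\le j\le d-1$. While placing $H_i$, call a $j$-set {\it heavy} if it lies in at least $\theta_j$ members of $\Sigma_{i-1}$. Choose the new vertices one at a time, so that no set of vertices of $H_i$ that includes a new vertex is heavy or belongs to $\Sigma_{i-1}^{++}$.

As long as this succeeds, each $j$-set $\tau$ lies in at most $2\theta_j$ members of $\Sigma_i$. Indeed, $P'$ contributes $O(cm^{d-1-j})$, and each gadget contributes at most $g^d$. A contributing gadget with no new vertex in $\tau$ has a root containing $\tau$. These gadgets and $P'$ together give $O(cg^dm^{d-1-j})\le\theta_j/2$. The other gadgets contribute only while $\tau$ is not heavy, so they give at most $\theta_j+g^d$. Taking $j=d-1$ gives (a).

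Now consider the next vertex $x$ and a set $\tau$ of vertices of $H_i$ already placed. If $|\tau|=j\le d-2$, then $\tau+x$ is heavy for at most $2d\theta_j/\theta_{j+1}=2dm/L$ choices of $x$. If $|\tau|=d-1$, then $\tau+x\in\Sigma_{i-1}^{++}$ for $\tO(c^4)$ choices, by (\ref{eq:plus}). So at most $g+g^d(2dm/L+\tO(c^4))=o(m)$ vertices are excluded, and the process succeeds.

Suppose a facet $S$ has a new side of $H_i$, and each of its sides is new in $H_i$ or lies in $\Sigma_{i-1}^+$. New sides avoid $\Sigma_{i-1}^{++}$, so $S$ has at least two of them and all its vertices lie in $H_i$. Its sides with a new vertex avoid $\Sigma_{i-1}^+$, so (H3) shows that $S$ is a facet of $H_i$. Taking $H_i$ to be the last gadget that contributes a new side gives (b).

For (c), let $S=e+y$ be such a facet, and again let $H_i$ be the last gadget contributing a new side. Then $e\in\Sigma_i^+$. Also $e\notin\Sigma_{i-1}^+$, since otherwise $S$ would be a facet of $H_i$ and $e$ would be in $\Sigma$. So $e$ determines $i$, and $y$ is a vertex of $H_i$.
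\end{proof}

Define $\varphi$ on the new sides by their values in the gadgets.

\medskip\noindent{\bf Stage 3: the remaining sides.}
Call the sides in $U$ outside $\Sigma$ {\bf free}. A side in $\Sigma$ {\bf carries} the color $w$ if it lies in $T_w$, or if it is new and its specified term belongs to an $x_i$ with $e_i\in T_w$. Each side carries at most one color.

\begin{lemma}\label{lm:color}
There is a coloring $\chi$ of the free sides by $W-o$ such that every facet $S\subseteq U$ with a free side satisfies one of the following.

{\rm(a)} For some $w$, some but not all sides of $S$ are free sides of color $w$, and no side of $S$ carries $w$.

{\rm(b)} $S$ has just one free side, and its other sides are in $P'$.
\end{lemma}
\begin{proof}
View $U$ as $\{0,\dots,m-1\}$. Let $\beta(e)$ be the highest binary position in which the two smallest vertices of $e$ differ. Split $W-o$ into $\lceil\log_2m\rceil$ nearly equal parts, one for each position, and give $e$ the part for $\beta(e)$ as its list. The three smallest vertices of a facet cannot differ pairwise in the same position. So any coloring from the lists gives (a) when all sides of $S$ are free.

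Delete from the list of $e$ the colors carried by sides of the facets in Lemma \ref{lm:place}(c). This removes at most $dg$ colors and settles all facets with exactly one free side. The lists still have size at least $c/(2\log_2n)$.

Now color independently and uniformly from the lists. A remaining facet has a side in $\Sigma$ and at least two free sides. It violates (a) only if each of its free sides receives a color carried by one of its sides. This has probability $\tO(c^{-2})$. Each free side lies in at most $d\Delta(\Sigma)=\tO(c)$ such facets, so each bad event is mutually independent of all but $\tO(c)$ others. The Lov\'asz Local Lemma \cite{as} says that events of probability at most $\epsilon$, each mutually independent of all but $D$ others, can all be avoided if $3\epsilon(D+1)\le1$. This holds for large $n$.
\end{proof}

Complete the definition of $\varphi$ by putting $\varphi(e):=\psi_{\chi(e)}(e)$ for each free side $e$.

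\begin{proof}[Proof of Theorem \ref{th:cut}]
Let $K$ consist of $Q$, the facets $\chi(e)e$ with $e$ free, the facets $oe$ with $e$ null, and the facets of the gadgets. Since $\varphi(R(we))=\varphi(e)-\psi_w(e)$, we have $K\subseteq K(\varphi)$. We show that $\varphi(R(\sigma))\ne0$ for $\sigma\notin K$. By Lemma \ref{lm:place}(b) there are four cases, and in each we use Lemma \ref{lm:gen}.

(1) Suppose $|\sigma\cap W|\ge2$, or $\sigma=we$ with $e\in P'$, or all sides of $\sigma$ are in $P'$. By Lemma \ref{lm:R}, $R(\sigma)$ is a nonzero cycle on $P'$. It cannot lie on the acyclic set $T_o$, so $\varphi(R(\sigma))$ is a nonzero form.

(2) Suppose $\sigma=we$ with $e$ free and $w\ne\chi(e)$. The forms $\psi_{\chi(e)}(e)$ and $\psi_w(e)$ use disjoint variables, and the first is nonzero. So their difference is a nonzero form.

(3) Suppose $\sigma=we$ with $e$ new. If $w=o$, then $e$ is not null and $\varphi(e)\ne0$. If $w\ne o$, then $\psi_w(e)$ involves at least two variables, because $e\notin T_w$. But $\varphi(e)$ uses at most one term.

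(4) Suppose $\sigma\subseteq U$ has a free side. In case (a) of Lemma \ref{lm:color}, the variables of $T_w$ enter $\varphi(\partial\sigma)$ only through $\psi_w(X)$, where $X$ is the part of $\partial\sigma$ on the free sides of color $w$. This part is nonempty and proper, so $\partial X\ne0$ and $\psi_w(X)$ is a nonzero form.

In case (b), $\varphi(\partial\sigma)$ is a linear form. If some side of $\sigma$ is in $P'\setminus P$, its variable occurs exactly once. Otherwise let $e$ be the free side and $w=\chi(e)$. The variables of $T_w$ enter only through $\psi_w(X)$, where $X$ is the part of $\partial\sigma$ on $T_w\cup\{e\}$. This part is proper because $e\notin T_w^+$, so again the form is nonzero.

Thus $K=K(\varphi)$ is shadowless. By (H2) and $q=|P'|-\binom{m-1}{d-1}$,
\[
|K|=|Q|+\binom md-|P'|+(q-1)=\binom{n-1}{d}-1 .
\]
It remains to check acyclicity. A functional vanishing on the span of $K$ corresponds to some $\varphi'$ that vanishes on $T_o$ and satisfies all gadget conditions. By (H1), $\varphi'$ is a multiple of $\varphi$ on each gadget. Consecutive gadgets share a root on which $\varphi\ne0$, so $\varphi'=\lambda\varphi$ on $\Sigma$ for a single $\lambda$. For free $e$ we get $\varphi'(e)=\varphi'(\pi_{\chi(e)}e)=\lambda\varphi(e)$. Hence the span of $K$ has dimension at least $\binom{n-1}{d}-1=|K|$, and $K$ is acyclic.
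\end{proof}

\section{Historical Context}
The earlier work falls into four parts: (1) circlets and hypertrees, (2) long cycles, (3) large cuts, and (4) borrowed methods.

(1) Minimal simplicial cycles were studied by Fogelsanger \cite{fogel}. Hammack and Kainen \cite{hk} decompose an even complex into circlets, cover each by a pseudomanifold, and merge the covers by recombination. Their exchange preserves connectivity of a dual graph. Lemma \ref{lm:basic} resembles it, but pairs the simplices of a small sphere and preserves a linear span. The hypertrees used here are those of Kalai \cite{kalai}.

(2) Leader and Tan \cite{lt} found oriented 3-graphs whose shortest positive cycle has length $(\frac12+o(1))n^2$. Mathew et al. \cite{mnrr} proved Theorem \ref{th:main} over $\FF_2$ and $\QQ$ for $d\le2$. They also found Hamiltonian 3-cycles for infinitely many $n$, and acyclic fillings of size $\binom{n-1}{d}-O(n^{d-3})$ for $d\geq3$. The parity condition and peeling are theirs. They observed that peeling alone is obstructed by links of the wrong parity and by small base cases. Lemma \ref{lm:steer} and Proposition \ref{pr:E} deal with the first obstacle, and Proposition \ref{pr:absorb} with the second. Meshulam, Newman and Rabinovich \cite{mnr} study long cycles in arbitrary complexes.

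(3) Linial et al. \cite{lnpr} constructed perfect rational 2-hypercuts for primes $n\geq5$ such that $-1$ and $2$ generate $\ZZ_n^*$. They invoked Artin's primitive root conjecture to obtain infinitely many such $n$. Their functional takes powers of 2 as values, forced by successive doublings, and our addition sequences play a similar role.

(4) Planting flexible pieces in advance to repair a final error is the absorbing method, developed by R\"odl, Ruci\'nski and Szemer\'edi \cite{rrs}. Forcing arithmetic by linear dependencies goes back to von Staudt. The greedy avoidance of heavy sets in Lemma \ref{lm:place} is standard in design theory; compare Glock, K\"uhn, Lo and Osthus \cite{gklo}.

\section{Discussion}
Property $E(d)$ says more than Theorem \ref{th:main}. Over $\FF_p$ and for $d\ge2$, any fixed acyclic $d$-chain lies in a Hamiltonian cycle on $n$ vertices for all large $n$ that parity allows. This fails for graphs, since no Hamiltonian cycle contains a vertex of degree three.

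Complementing simplices turns $d$-hypercuts into simple $(n{-}d{-}2)$-cycles. So Theorem \ref{th:cut} gives rational Hamiltonian cycles of dimension $n-r$ for each fixed $r\ge4$ and all large $n$. The value $r=3$ is excluded because a cut in a graph has at most $n^2/4$ edges. The field also matters: over $\FF_2$ there is no perfect 2-hypercut for $n>6$ \cite{lnpr}.

Our thresholds are very large, and over $\FF_p$ the threshold depends on $p$. We do not know whether $n_0$ can be taken linear in $d$.

\end{document}
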